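# Deep Nonparametric Regression under Arbitrary Designs: Minimax Optimality with Polynomial Prefactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast rates for deep nonparametric regression are often derived from a geometric assumption on the predictor, such as support on or near a manifold. We show that optimality requires no such assumption. A single penalized least squares estimator over fully connected ReLU networks adapts to every distribution of the predictor on $[0,1]^d$ and to every class of compositions of Hölder functions. At each sample size, its risk exceeds the minimax risk for that particular distribution by a factor of order at most $(\log n)^4$. Whenever some estimator attains a rate $n^{-a}$ with $a<1$, the network estimator attains it with no logarithmic loss. The prefactors are polynomial in $d$ and do not depend on the distribution. We also determine the minimax risk. For a Hölder ball of smoothness $\beta$ it has order $\min_N\{N/n+V_N\}$, where $V_N$ is the $N$-point quantization error of order $2\beta$ of the predictor. This gives a necessary and sufficient condition for circumventing the curse of dimensionality.

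## 1. Introduction

Suppose that $(X_i,Y_i)$, $i=1,\dots,n$, are independent copies of a pair satisfying
$$Y=f_0(X)+\eta, \tag{1}$$
where $X$ has distribution $\nu$ on $[0,1]^d$, the error $\eta$ is standard normal and independent of $X$, and $f_0$ is unknown. We call $\nu$ the *design*. An estimator $\hat f$ is judged by its prediction error $\mathbb E\|\hat f-f_0\|^2_{L^2(\nu)}$. For $\beta$-Hölder functions and a uniform design, the best rate is $n^{-2\beta/(2\beta+d)}$ (Stone, 1982), which is very slow when $d$ is large.

Deep networks are known to converge faster under two kinds of assumptions. The first is that $f_0$ is a composition of functions of few variables (Bauer and Kohler, 2019; Schmidt-Hieber, 2020; Kohler and Langer, 2021). The second is that $\nu$ is supported on a manifold or a set of low Minkowski dimension (Schmidt-Hieber, 2019; Nakada and Imaizumi, 2020; Chen et al., 2022). Jiao, Shen, Lin and Huang (2023) treated neighborhoods of manifolds, obtained prefactors polynomial in $d$, and asked for the optimal rate in that setting.

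These results give sufficient conditions for a rate. When a matching lower bound is available, it concerns a least favorable design satisfying the condition. They leave open whether deep least squares exploits all the structure of a design, or only the particular kinds that have been studied.

To settle this, we compare the network estimator with the best estimator that knows both $\nu$ and the function class. Write $R_n$ for the worst-case risk of that competitor. The contributions are the following.

(i) **Optimality for every design.** For every $\nu$, every composition class and every $a\in(0,1)$, one estimator $\hat f_n$ satisfies
$$\sup_{f_0}\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le \frac{Cd^C}{(1-a)^4}\max_{1\le m\le n}\Big(\frac mn\Big)^aR_m .$$
Its risk is also at most $Cd^C(\log n)^4R_n$. The estimator uses no knowledge of the design, the smoothness or the composition structure.

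(ii) **A formula for the minimax risk.** For Hölder balls we determine $R_n$, for all $\nu$ and $n$, up to factors polynomial in $d$. The intrinsic dimension that governs regression is the quantization dimension of order $2\beta$. For compositions we give the corresponding formula up to logarithmic factors.

(iii) **An approximation theorem for arbitrary measures.** We construct networks of width $O(d)$ whose local resolution follows the local mass of the design. For polynomial rates, encoding the geometry of the design costs no more, in order of magnitude, than encoding the function.

Section 2 defines the function classes and the estimator. Section 3 analyzes the stochastic and approximation errors. Section 4 contains the main theorems, including an extension to Besov and mixed smoothness classes. Section 5 derives explicit rates, Section 6 discusses earlier work, and Section 7 concludes. All proofs are in the appendices.

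## 2. Preliminaries

Distances between points are taken in the maximum norm $\|\cdot\|$ unless indicated otherwise, and $B(x,r)$ is the closed ball in this norm.

### 2.1. Function classes and minimax risk

For $\beta>0$, let $s$ be the largest integer strictly below $\beta$, and let $B_0\ge1$. The class $\mathcal H^\beta_t$ consists of the functions $g:[0,1]^t\to[0,1]$ whose partial derivatives up to order $s$ are bounded by $B_0$ and satisfy
$$|\partial^\alpha g(x)-\partial^\alpha g(y)|\le B_0\|x-y\|_2^{\beta-s},\qquad |\alpha|=s .$$

A *composition class* $\mathcal G$ is specified by a number $K$ of components, smoothness indices $\beta_1,\dots,\beta_K>0$, and nonempty sets $I_j\subset\{1,\dots,d+j-1\}$ of sizes $t_j$. It consists of all functions $f(x)=z_{d+K}$ obtained from
$$z_i=x_i\quad(i\le d),\qquad z_{d+j}=g_j(z_{I_j}),\quad g_j\in\mathcal H^{\beta_j}_{t_j}\quad(j\le K). \tag{2}$$
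We assume that every component except the last is an input of a later one. The Hölder ball $\mathcal H^\beta_d$ is the case $K=1$, $t_1=d$. After rescaling, additive models, additive models with an unknown link, and hierarchical composition models also have this form.

Components with $\beta_j<1$ amplify errors in their inputs. To account for this, define
$$\gamma_K=1,\qquad \gamma_i=\min\{(\beta_j\wedge1)\gamma_j:\ d+i\in I_j\},\qquad p_j=2\beta_j\gamma_j .$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $K,\beta_1,\dots,\beta_K$ and $B_0$. They may change from line to line.

The minimax risk of a class $\mathcal G$ under the design $\nu$ is
$$R_n(\mathcal G,\nu)=\inf_{\tilde f}\sup_{f_0\in\mathcal G}\mathbb E\|\tilde f-f_0\|^2_{L^2(\nu)} .$$
The infimum is over all estimators, including those that depend on $\mathcal G$ and $\nu$.

### 2.2. ReLU networks and least squares estimation

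Let $\sigma(u)=\max(u,0)$. Let $\mathcal F(W,L)$ be the class of fully connected networks with activation $\sigma$, with $L$ hidden layers of width $W$, with all weights and biases in $[-1,1]$, and with output clipped to $[0,1]$. No sparsity is imposed. For $n\ge2$, set
$$L_n(f)=\frac1n\sum_{i=1}^n(Y_i-f(X_i))^2,\qquad \operatorname{pen}(W,L)=\frac{100\,W^2L\{L\log(2W)+\log n\}}{n}.$$
The estimator $\hat f_n$ is a measurable minimizer of
$$L_n(f)+\operatorname{pen}(W,L)\qquad\text{over } W\ge d,\ L\ge1,\ f\in\mathcal F(W,L). \tag{3}$$
A minimizer exists because each class is compact and the penalty tends to infinity. We write
$$\hat R_n(\mathcal G,\nu)=\sup_{f_0\in\mathcal G}\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)} .$$

## 3. Basic error analysis

### 3.1. Stochastic error

We begin with a complexity regularization bound in the manner of Barron (1991).

**Lemma 3.1.** *For every $\nu$ and every measurable $f_0$ with values in $[0,1]$,*
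$$\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le3\inf_{W\ge d,\,L\ge1}\Big\{\inf_{f\in\mathcal F(W,L)}\|f-f_0\|^2_{L^2(\nu)}+\operatorname{pen}(W,L)\Big\}.$$

At fixed width, the penalty has order $L^2/n$ once $L\ge\log n$. A problem with $N$ effective parameters therefore calls for an approximating network of depth $O(\sqrt N)$.

### 3.2. Complexity of a design

For a probability measure $\mu$ on $[0,1]^t$, an exponent $p>0$ and a real number $m\ge1$, define
$$\Psi_p(\mu,m)=\inf_A\Big\{\frac{|A|}{m}+\int\operatorname{dist}(x,A)^p\,d\mu(x)\Big\}, \tag{4}$$
where $A$ ranges over the finite nonempty subsets of $\mathbb R^t$. As $m$ increases, $\Psi_p(\mu,m)$ is nonincreasing, while $m\Psi_p(\mu,m)$ is nondecreasing and at least one.

The local counterpart of (4) is the radius
$$r_m(x)=\min\{r\in2^{\mathbb Z}:\ m\,r^p\mu(B(x,r))\ge1\},\qquad x\in[0,1]^t. \tag{5}$$
It satisfies $m^{-1/p}\le r_m(x)\le1$.

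**Lemma 3.2.** *(a) For every $\mu$ and $m\ge1$,*
$$\frac1{2\cdot5^p}\int r_m^p\,d\mu\le\Psi_p(\mu,m)\le(1+4^p)\int r_m^p\,d\mu .$$

*(b) There are finite sets $A_\rho$, $\rho\in\{1,\frac12,\frac14,\dots\}$, such that every $x$ with $r_m(x)\le\rho$ lies within $18\rho$ of $A_\rho$, and*
$$\sum_\rho|A_\rho|\le\sum_{0\le k\le(\log_2m)/p}2^{-kp/2}m\,\Psi_p(\mu,2^{-kp/2}m).$$

Neither part involves the dimension. Part (b) counts balls at all scales together. Counting them one scale at a time would lose a logarithmic factor.

### 3.3. Approximation error

**Theorem 3.3.** *Let $g\in\mathcal H^\beta_t$, let $\mu$ be any probability measure on $[0,1]^t$, and let $p>0$, $n\ge2$ and $a\in(0,1)$. Put*
$$\Lambda=n\sup_{1\le m\le n}(m/n)^a\,\Psi_p(\mu,m).$$
*There is a random ReLU network $\hat g$, with parameters in $[-1,1]$, values in $[0,1]$ and width at most $Ct$, whose expected depth is at most $Ct^C(1-a)^{-2}\sqrt\Lambda$ and which satisfies*
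$$\mathbb P\big(|\hat g(x)-g(x)|>Ct^{2\beta}r_n(x)^\beta\big)\le1/n\qquad\text{for every }x\in[0,1]^t .$$
*Here $C$ depends only on $\beta$, $p$ and $B_0$.*

The construction has three parts. We first refine a randomly shifted dyadic grid until its cells match $r_n$. The shift prevents a factor $2^t$ in the number of cells. We then attach to each cell a polynomial correction with bounded integer coefficients. Finally, a network descends the resulting tree in stages indexed by sample size. Each stage costs the square root of the current tree size, and the bounds on these costs form a geometric series.

The error bound holds at every point, including points outside the support of $\mu$. This is needed for compositions, where the input of each component is itself computed with error.

## 4. Non-asymptotic error bounds

For a composition class $\mathcal G$ and a design $\nu$, define
$$\Phi(m)=\max_{j\le K}\ \sup_{g_1,\dots,g_{j-1}}\Psi_{p_j}\big(\text{law of }z_{I_j}(X),\,m\big),\qquad X\sim\nu . \tag{6}$$
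The supremum is over the components allowed in (2). The function $\Phi$ inherits the monotonicity properties of $\Psi_p$.

**Theorem 4.1 (Upper bound).** *For every $\mathcal G$, $\nu$, $n\ge2$ and $a\in(0,1)$,*
$$\hat R_n(\mathcal G,\nu)\le\frac{Cd^C}{(1-a)^4}\sup_{1\le m\le n}\Big(\frac mn\Big)^a\Phi(m).$$

**Theorem 4.2 (Lower bound).** *For every $\mathcal G$, $\nu$ and $n\ge1$,*
$$R_n(\mathcal G,\nu)\ge c\,d^{-3\max_j\beta_j}\,\Phi(n).$$

Together these give the main result.

**Theorem 4.3 (Optimality for every design).** *For every composition class $\mathcal G$, every probability measure $\nu$ on $[0,1]^d$ and every $n\ge2$,*
$$\hat R_n(\mathcal G,\nu)\le Cd^C(\log n)^4\,R_n(\mathcal G,\nu). \tag{7}$$
*Moreover, for every $a\in(0,1)$,*
$$\hat R_n(\mathcal G,\nu)\le\frac{Cd^C}{(1-a)^4}\max_{m\in\{1,\dots,n\}}\Big(\frac mn\Big)^aR_m(\mathcal G,\nu). \tag{8}$$
*In particular, if some sequence of estimators has worst-case risk $O(n^{-a})$ over $\mathcal G$ under $\nu$, then so does $\hat f_n$.*

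The design may have atoms, singular parts, or different dimensions at different places and scales. The constants are uniform in $\nu$, so (7) and (8) also apply when the design changes with $n$. The proof uses only networks of width $Cd$.

For a Hölder ball, the minimax risk is determined at every sample size with no logarithmic gap.

**Theorem 4.4 (Minimax risk of a Hölder ball).** *For every $\beta>0$, $\nu$ and $n\ge1$,*
$$c\,d^{-3\beta}\,\Psi_{2\beta}(\nu,n)\le R_n(\mathcal H^\beta_d,\nu)\le C\,d^{2\beta}\,\Psi_{2\beta}(\nu,n).$$

If logarithmic factors are allowed, optimality for every design extends beyond Hölder smoothness. Let $M$ be the cardinal B-spline of degree $s\ge1$, and put
$$M_{\ell,k}(x)=\prod_{i=1}^dM(2^{\ell_i}x_i-k_i),\qquad \ell\in\mathbb N_0^d,\ k\in\mathbb Z^d .$$
A set $\Theta$ of arrays $(\theta_{\ell,k})$ is *solid* if $\theta\in\Theta$ and $|\theta'|\le|\theta|$ entrywise imply $\theta'\in\Theta$. Write $\mathcal S_\Theta=\{\sum\theta_{\ell,k}M_{\ell,k}:\theta\in\Theta\}$.

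**Theorem 4.5 (Other smoothness classes).** *Let $\Theta$ be solid, with $|\theta_{\ell,k}|\le2^{-\kappa\|\ell\|_1}$ on $\Theta$ for some $\kappa>0$. Let $\mathcal G$ be a class of $[0,1]$-valued functions on $[0,1]^d$ with $\frac12+\mathcal S_\Theta\subset\mathcal G\subset\frac12+B_0\mathcal S_\Theta$. Then for every $\nu$ and $n\ge2$,*
$$\hat R_n(\mathcal G,\nu)\le C(\log 2n)^C\{R_n(\mathcal G,\nu)+1/n\},$$
*where $C$ depends only on $d,s,\kappa$ and $B_0$.*

Suitably normalized balls of isotropic, anisotropic and mixed Besov spaces have this form when the space embeds in a Hölder space. See Suzuki (2019) and Suzuki and Nitanda (2021) for the B-spline decompositions.

## 5. Circumventing the curse of dimensionality

### 5.1. A necessary and sufficient condition

Let $V_N=\inf_{|A|\le N}\int\operatorname{dist}(x,A)^{2\beta}d\nu$ be the quantization error of order $2\beta$.

**Corollary 5.1.** *For any design $\nu$ and any $d^*>0$, the following are equivalent:*

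1. *$V_N=O(N^{-2\beta/d^*})$;*
2. *$R_n(\mathcal H^\beta_d,\nu)=O(n^{-2\beta/(2\beta+d^*)})$;*
3. *$\hat R_n(\mathcal H^\beta_d,\nu)=O(n^{-2\beta/(2\beta+d^*)})$.*

*If $V_N\asymp N^{-2\beta/d^*}$, then both risks have exact order $n^{-2\beta/(2\beta+d^*)}$.*

The infimum of the values $d^*$ satisfying the first condition is the upper quantization dimension of order $2\beta$. It can be far smaller than the dimension of the support, and it can depend on $\beta$.

For example, let all binary digits of all coordinates of $X$ be independent Bernoulli$(w)$ variables, with $0<w<1/2$. The support is the whole cube. For a self-similar measure with weights $w_i$ and ratios $c_i$ satisfying the open set condition, Graf and Luschgy (2001) proved that $V_N\asymp N^{-2\beta/d^*}$, where $q=d^*/(2\beta+d^*)$ solves $\sum_i(w_ic_i^{2\beta})^q=1$. Both risks therefore have exact order $n^{-(1-q)}$, where
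$$\{w^q+(1-w)^q\}^d=2^{2\beta q}.$$
Here $d^*$ is $d$ times the binary Rényi entropy of order $q$ of $(w,1-w)$. It increases strictly with $\beta$ and tends to zero with $w$.

### 5.2. Approximate low-dimensional support

Theorem 4.4 gives the optimal rate separately for each distribution near a manifold. Two explicit cases follow.

**Corollary 5.2.** *(a) Let $d^*\ge1$. Suppose a set $\mathcal M$ can be covered by $A_0r^{-d^*}$ balls of radius $r$ for all $r\le1$, and $\int\operatorname{dist}(x,\mathcal M)^{2\beta}d\nu\le\rho^{2\beta}$. Then*
$$\hat R_n(\mathcal H_d^\beta,\nu)\le Cd^C\{A_0n^{-2\beta/(2\beta+d^*)}+\rho^{2\beta}\}.$$

*(b) Let $\nu$ be uniform on $\prod_i[0,\lambda_i]$, where $1=\lambda_1\ge\dots\ge\lambda_d>0$. Then $R_n(\mathcal H_d^\beta,\nu)$ and $\hat R_n(\mathcal H_d^\beta,\nu)$ are both within a factor $Cd^C$ of*
$$\max_{1\le k\le d}\Big(\frac{\lambda_1\cdots\lambda_k}{n}\Big)^{2\beta/(2\beta+k)} .$$

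For a manifold, part (a) has the dimension $d^*$ in the exponent, where the approximate manifold bound of Jiao et al. (2023) has $O(d^*\log d)$. Part (b) shows how the thin directions of a design enter the rate as $n$ grows.

### 5.3. Compositions

**Corollary 5.3.** *For every design,*
$$\hat R_n(\mathcal G,\nu)\le Cd^C\max_jn^{-p_j/(p_j+t_j)} .$$
*If all $\beta_j\ge1$ and $\nu$ is supported on a set $\mathcal M$ as in Corollary 5.2(a), then*
$$\hat R_n(\mathcal G,\nu)\le Cd^CA_0\max_jn^{-2\beta_j/\{2\beta_j+(t_j\wedge d^*)\}} .$$

These are upper bounds only. When a particular design or composition structure permits a faster polynomial rate, (8) shows that $\hat f_n$ attains that rate too.

## 6. Related works

### 6.1. Error bounds

The polynomial prefactors and the emphasis on deep networks of fixed width follow Jiao et al. (2023). Ou and Bölcskei (2024) used very deep networks with bounded weights to remove the logarithmic factors for Lipschitz regression on $[0,1]$. Nagler (2026) obtained the rate $n^{-2\beta/(2\beta+d)}$ without logarithms for Hölder balls on the cube. That rate is optimal for a uniform design. Inequality (8) gives the same conclusion for every polynomial rate that a given design permits.

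### 6.2. Structural assumptions on the regression function

The first rate in Corollary 5.3 is that of Schmidt-Hieber (2020) and Kohler and Langer (2021), without their logarithmic factors. Nagler and Langer (2026) obtained bounds of the second kind, up to logarithms, for compositions whose components act on sets of low Minkowski dimension. The use of power functions as outer components in our lower bound is due to Schmidt-Hieber (2020). Theorem 4.5 carries the optimality results of Suzuki (2019) and Suzuki and Nitanda (2021) over to arbitrary designs, for the classes described there. Its proof adapts the hypercube argument of Donoho (1993).

### 6.3. Assumptions on the data distribution

Zhang et al. (2023) and Chakraborty and Bartlett (2024) weakened support assumptions by covering all but a small part of the mass with balls of a common radius. The entropic dimension used in the latter work already depends on $\beta$. Such coverings give upper bounds on (4), which also allows the radius to vary with location.

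Local radii like (5) appear in the univariate work of Gaïffas (2005) and of Schmidt-Hieber and Zamolodtchikov (2024). Adaptive partitions for general measures go back to Birman and Solomyak (1967). Binev et al. (2005) used them in regression, and Kesseböhmer and Niemann (2022) related the resulting approximation orders to multifractal spectra. The functional (4) is a facility location cost, and Lemma 3.2(a) is a version of estimates of Mettu and Plaxton (2003) and Bădoiu et al. (2005).

The proof of Theorem 3.3 borrows several devices: random shifts (Arora, 1998), coding by nested trees (Cohen et al., 2001), tree navigation by rank queries (Jacobson, 1989), and bit extraction by networks (Bartlett, Maiorov and Meir, 1998; Yarotsky, 2018), which Siegel (2023) applied across scales. To our knowledge, optimality of a network estimator for every individual design has not been established before.

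## 7. Conclusions

Penalized least squares over fully connected ReLU networks does essentially as well as an estimator that knows the design and the composition structure. For Hölder functions, the attainable rate is determined by how well the design can be quantized. The manifold, approximate manifold and Minkowski assumptions are particular ways of bounding that quantity.

Some questions remain. We have not optimized the power of $d$ or the dependence on $K$. We do not know the smallest possible logarithmic factor in (7). Finally, $\hat f_n$ is a global minimizer, and we make no claim about the cost of computing it.

## Appendix A. Proofs

### A.1. Proof of Lemma 3.1

For a network in $\mathcal F(W,L)$, the outputs of the $l$-th affine map are bounded by $(W+1)^l$. By induction on $l$, changing every parameter by at most $\varepsilon$ within $[-1,1]$ changes the network by at most $(L+1)(W+1)^{L+1}\varepsilon$. There are at most $4W^2L$ parameters. Hence $\mathcal F(W,L)$ has a uniform $1/n$-net $\mathcal N(W,L)\subset\mathcal F(W,L)$ with
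$$\log|\mathcal N(W,L)|\le20W^2L\{L\log(2W)+\log n\}\le\tfrac n4\operatorname{pen}(W,L)-W-L .$$

Fix $f$ with values in $[0,1]$, and let $\Delta=f(X)-f_0(X)$. Then $(Y-f(X))^2-\eta^2=\Delta^2-2\eta\Delta$. Since $|\Delta|\le1$,
$$\mathbb E e^{-(\Delta^2-2\eta\Delta)/4}=\mathbb Ee^{-\Delta^2/8}\le1-\tfrac19\mathbb E\Delta^2\le e^{-\mathbb E\Delta^2/9}.$$
Therefore
$$\mathbb E\sum_{W,L}\sum_{f\in\mathcal N(W,L)}\exp\Big\{\tfrac n9\|f-f_0\|_{L^2(\nu)}^2-\tfrac n4\big[L_n(f)-L_n(f_0)+\operatorname{pen}(W,L)\big]\Big\}\le1 .$$
Let $(\hat W,\hat L)$ be selected by (3), and let $\tilde f\in\mathcal N(\hat W,\hat L)$ be within $1/n$ of $\hat f_n$. Keeping only this term and applying Jensen's inequality gives
$$\mathbb E\|\tilde f-f_0\|^2_{L^2(\nu)}\le\tfrac94\,\mathbb E\big[L_n(\tilde f)-L_n(f_0)+\operatorname{pen}(\hat W,\hat L)\big].$$
Replacing $\tilde f$ by $\hat f_n$ changes the left side by at most $2/n$ and the expectation on the right by at most $4/n$. By (3), for every fixed $f\in\mathcal F(W,L)$,
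$$\mathbb E\|\hat f_n-f_0\|^2_{L^2(\nu)}\le\tfrac94\{\|f-f_0\|^2_{L^2(\nu)}+\operatorname{pen}(W,L)\}+11/n .$$
The lemma follows because $\operatorname{pen}(W,L)\ge100/n$. ∎

### A.2. Proof of Lemma 3.2

Write $r=r_m$. All points at which $r$ is evaluated lie in $[0,1]^t$. By inclusion of balls,
$$r(y)\le\rho\quad\text{whenever }\rho\in2^{\mathbb Z}\text{ and }\rho\ge r(x)+\|x-y\|. \tag{A.1}$$

*Part (a), first inequality.* Fix $A$. For $v\in A$, let $E_v=\{x:\|x-v\|\le r(x)/5\}$. Outside these sets, $r(x)\le5\operatorname{dist}(x,A)$.

If $x,y\in E_v$ and $r(y)\le r(x)/4$, then $r(y)+\|x-y\|\le r(x)/2$, contradicting (A.1). So $r$ takes at most two values on $E_v$. If $x\in E_v$ and $r(x)=\rho$, then $E_v\cap\{r=\rho\}\subset B(x,\rho/2)$. By (5), this ball has mass less than $(2/\rho)^p/m$. Thus
$$\int r^p\,d\mu\le5^p\int\operatorname{dist}(x,A)^p\,d\mu+2^{p+1}|A|/m .$$

*Part (a), second inequality.* Call $y$ *stable* if $r\ge r(y)$ throughout $B(y,r(y))$. From an unstable point $x$ we can move a distance at most $r(x)$ to a point whose radius is at most $r(x)/2$. Since $r$ is bounded below, repeating this leads to a stable $y$ with $r(y)\le r(x)$ and $\|x-y\|\le2r(x)$.

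Choose a maximal disjoint family of balls $B(y,r(y))$ with stable centers, taking smaller radii first. Let $A$ be the set of centers. Each chosen ball contributes at least $1/m$ to $\int r^pd\mu$, so $|A|/m\le\int r^pd\mu$. Every stable $y$ lies within $2r(y)$ of $A$. Hence $\operatorname{dist}(x,A)\le4r(x)$ for all $x$, which proves the inequality.

*Part (b).* Call $x$ *$k$-isolated* if $r\ge r(x)$ throughout $B(x,4\cdot2^{k/2}r(x))$. Among the $k$-isolated points with $r(x)=2^{-k}\rho$, choose a maximal set $A_{\rho,k}$ with mutual distances greater than $4\rho$. Put $A_\rho=\bigcup_{k\ge0}A_{\rho,k}$. Only $k\le(\log_2m)/p$ can occur.

Suppose $r(x)=2^{-k}\rho$ with $k\ge0$. If $x$ is not $k$-isolated, move a distance at most $4\cdot2^{-k/2}\rho$ to a point of smaller radius, and repeat with the new, larger value of $k$. The process stops after a total distance at most $4\rho\sum_k2^{-k/2}<14\rho$. The final point lies within $4\rho$ of $A_\rho$. This proves the covering property.

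Now fix $k$ and let $\theta=2^{k/2}$. The sets $A_{\rho,k}$ are disjoint as $\rho$ varies. Distinct points $x,y$ of their union satisfy
$$\|x-y\|>4\theta\max\{r(x),r(y)\}.$$
This follows from separation when $r(x)=r(y)$, and from isolation otherwise. The balls $B(x,2\theta r(x))$ are therefore disjoint.

A finite set $A$ meets at most $|A|$ of these balls. If it misses the ball centered at $x$, then
$$\int_{B(x,r(x))}\operatorname{dist}(\cdot,A)^p\,d\mu\ge(\theta r(x))^p\mu(B(x,r(x)))\ge\theta^p/m .$$
Hence $\sum_\rho|A_{\rho,k}|\le|A|+\theta^{-p}m\int\operatorname{dist}(\cdot,A)^pd\mu$. Take the infimum over $A$ and sum over $k$. ∎

### A.3. Proof of Theorem 3.3

Put $b=1-a$. By the definition of $\Lambda$,
$$1\le m\Psi_p(\mu,m)\le\Lambda(m/n)^b,\qquad1\le m\le n .$$
In particular $\Lambda\ge n^b$, so
$$(\log n)^2\le Cb^{-2}\sqrt\Lambda. \tag{A.2}$$

**Step 1: A nested sequence of trees.** Let $U$ be uniform on $[0,1)^t$. The root cube $[0,2)^t-U$ contains $[0,1]^t$. Subdivide it dyadically into half-open cubes, and write $h_Q$ for the side of a cube $Q$. Let $\tau$ be the power of two in $[36t,72t)$.

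Let $\mathcal T(m)$ consist of the root and all dyadic subcubes $Q$ containing a point $x\in[0,1]^t$ with $\tau r_m(x)\le h_Q$. This family is closed under taking parents and increases with $m$.

For $h\le1$, a fixed ball of radius $18h/\tau$ meets on average at most $(1+36/\tau)^t\le e$ cubes of side $h$. Lemma 3.2(b), with $\rho=h/\tau$, gives
$$\mathbb E|\mathcal T(m)|\le1+e\Lambda(m/n)^b\sum_{k\ge0}2^{-kpb/2}\le Cb^{-1}\Lambda(m/n)^b .$$
Set $J=\lfloor(\log_2n)/p\rfloor$, $m_k=2^{-p(J-k)}n$ and $\mathcal T_k=\mathcal T(m_k)$ for $0\le k\le J$. By Jensen's inequality and a geometric sum,
$$\mathbb E\sum_{k=0}^J\sqrt{|\mathcal T_k|}\le Cb^{-3/2}\sqrt\Lambda. \tag{A.3}$$

Since $1\le m_0<2^p$, we have $r_{m_0}\equiv1$, and $\mathcal T_0$ contains only the root. Definition (5) gives $r_{m_k}\le2r_{m_{k+1}}$. Hence the parent of every non-root cube of $\mathcal T_{k+1}$ belongs to $\mathcal T_k$.

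Let $Q_k(x)$ be the smallest cube of $\mathcal T_k$ containing $x$. It follows that $Q_{k+1}(x)$ is either $Q_k(x)$ or one of its children. The child of $Q_J(x)$ containing $x$ is not in $\mathcal T_J$, so
$$h_{Q_J(x)}<2\tau r_n(x). \tag{A.4}$$

**Step 2: Polynomial corrections.** For $Q\in\mathcal T_J$ with lower corner $v_Q$, use the local coordinate $y=(x-v_Q)/h_Q\in[0,1)^t$. For a polynomial $P$, let $\|P\|_Q$ be the sum of the absolute values of its coefficients in $y$. Then $|P|\le\|P\|_Q$ on $Q$. If $Q'$ is the parent of $Q$, its local coordinate is $(y+e)/2$ with $e\in\{0,1\}^t$, so $\|P\|_Q\le\|P\|_{Q'}$.

Let $\pi_Q$ be the Taylor polynomial of $g$ of degree $s$ at $x_Q=v_Q\vee0\in Q\cap[0,1]^t$. Taylor's theorem gives
$$|\partial^\alpha(g-\pi_Q)(x)|\le B_0(th_Q)^{\beta-|\alpha|},\qquad x\in Q\cap[0,1]^t,\ |\alpha|\le s. \tag{A.5}$$
Let $D\le(t+1)^s$ be the number of monomials of degree at most $s$. Expand $\pi_Q-\pi_{Q'}$ around $x_Q$ and apply (A.5) to $Q'$. This gives
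$$\|\pi_Q-\pi_{Q'}\|_Q\le2^sDB_0(2th_Q)^\beta .$$

Define polynomials recursively by
$$P_Q=P_{Q'}+h_Q^\beta\sum_{|\alpha|\le s}k_{Q,\alpha}\,y^\alpha, \tag{A.6}$$
with $P_{Q'}=0$ when $Q$ is the root. Choose the integers $k_{Q,\alpha}$ by rounding, so that $\|P_Q-\pi_Q\|_Q\le Dh_Q^\beta$. For a non-root cube, the triangle inequality gives
$$\sum_\alpha|k_{Q,\alpha}|\le D+2^sDB_0(2t)^\beta+2^\beta D\le Ct^C .$$
The last bound also holds at the root, where $\|\pi_Q\|_Q\le4^sDB_0$. By (A.4) and (A.5),
$$|g(x)-P_{Q_J(x)}(x)|\le(B_0t^\beta+D)h_{Q_J(x)}^\beta\le Ct^{2\beta}r_n(x)^\beta. \tag{A.7}$$

**Step 3: The network.** We use the registers, elementary operations and notion of cost described in Appendix B.

Give the root index $0$. Once $\mathcal T_k$ is indexed, represent each cube of $\mathcal T_{k+1}\setminus\mathcal T_k$ by a pair $(i,e)$. Here $i$ is the index of its parent and $e\in\{0,1\}^t$ is its position within the parent. Let $S_k$ be the set of these pairs. Give the new cubes the indices $|\mathcal T_k|,|\mathcal T_k|+1,\dots$ in lexicographic order.

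After stage $k$, the network holds the index $i$ of $Q=Q_k(x)$, the local coordinate $y$, the number $w=(h_Q/2)^\beta$, and an approximation of $P_Q(x)$. Stage $0$ sets $i=0$, $y=(x+U)/2$ and $w=1$, and computes the root polynomial as in item 4 below with $\xi=1$. Stage $k+1$ proceeds as follows.

1. Compute the digits $e_l=1\{y_l\ge1/2\}$ by (B.1), with $\delta=1/\{2t(J+1)n\}$.
2. By Lemma B.3(b), compute $\xi=1\{(i,e)\in S_k\}$ and the rank of $(i,e)$ in $S_k$.
3. If $\xi=1$, replace $(i,y,w)$ by $(|\mathcal T_k|+\text{rank},\,2y-e,\,2^{-\beta}w)$, using (B.2).
4. For each $\alpha$ in turn, read $k_{Q,\alpha}$ from the current index by Lemma B.3(a), using one table for each of its $O(\log 2t)$ bits. Add $2^\beta\xi wk_{Q,\alpha}y^\alpha$ to the running sum, computing the product by Lemma B.4 after scaling $k_{Q,\alpha}$ into $[-1,1]$.

At the end, clip the sum to $[0,1]$. All choices above are measurable in $U$.

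**Step 4: Error and depth.** Fix $x$. At each dyadic level, each local coordinate of $x$ has a density bounded by $2$. At most $J+1$ levels are visited. Hence, with probability at least $1-1/n$, no such coordinate lies in $(1/2-\delta,1/2)$. On this event every operation except multiplication is exact.

There are $(J+1)D$ products. We compute them so that their total error is at most $n^{-\beta/p}\le r_n(x)^\beta$, at cost $C\log(tn)$ each. Together with (A.6) and (A.7), this proves the error bound.

The network has width $O(t)$, and stage $k$ costs at most $Ct^C(\sqrt{|\mathcal T_k|}+\log n)$. By (A.2) and (A.3), the expected total cost is at most $Ct^Cb^{-2}\sqrt\Lambda$. Lemma B.2 converts this cost into depth, with all parameters in $[-1,1]$. ∎

### A.4. Proof of Theorem 4.1

Fix $f_0\in\mathcal G$ with components $g_j$. Let $\mu_j$ be the law of $Z_j=z_{I_j}(X)$, and let $r^{(j)}$ be the radius (5) for $(\mu_j,p_j,n)$. Put $\Lambda=n\sup_{1\le m\le n}(m/n)^a\Phi(m)$.

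Apply Theorem 3.3 to each triple $(g_j,\mu_j,p_j)$, with independent randomness. Substitute the networks $\hat g_j$ into (2), evaluating them in order and carrying along the earlier values. This gives a random network $f$ of width at most $Cd$ and expected depth at most $Cd^C(1-a)^{-2}\sqrt\Lambda$.

Let $\hat Z_j$ be the input received by $\hat g_j$, and set $\varepsilon_j=|\hat g_j(\hat Z_j)-g_j(Z_j)|\le1$. The point $\hat Z_j$ is independent of $\hat g_j$. Outside an event of probability $K/n$, the error bound of Theorem 3.3 therefore holds at $\hat Z_j$ for every $j$.

By (A.1), $r^{(j)}(\hat Z_j)\le2r^{(j)}(Z_j)+2\|\hat Z_j-Z_j\|$. Combining this with the Hölder continuity of $g_j$ gives
$$\varepsilon_j\le Cd^C\Big\{r^{(j)}(Z_j)^{\beta_j}+\max_{i\ge1:\,d+i\in I_j}\varepsilon_i^{\beta_j\wedge1}\Big\},$$
where an empty maximum is zero. Raise this to the power $\gamma_j\le1$. Since $\gamma_i\le(\beta_j\wedge1)\gamma_j$ whenever $d+i\in I_j$,
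$$\varepsilon_j^{\gamma_j}\le Cd^C\Big\{r^{(j)}(Z_j)^{p_j/2}+\max_{i<j}\varepsilon_i^{\gamma_i}\Big\}.$$
Induction on $j$ and Lemma 3.2(a) yield
$$\mathbb E\|f-f_0\|_{L^2(\nu)}^2=\mathbb E\varepsilon_K^2\le Cd^C\sum_j\Psi_{p_j}(\mu_j,n)+K/n\le Cd^C\Lambda/n .$$
By Markov's inequality, some realization has both depth and squared error at most three times these bounds. By (A.2), its penalty is at most $Cd^C(1-a)^{-4}\Lambda/n$. Lemma 3.1 completes the proof. ∎

### A.5. Proof of Theorem 4.2

Fix $j$ and $g_1,\dots,g_{j-1}$. Let $\mu$ be the law of $Z=z_{I_j}(X)$. Write $(t,\beta,\gamma,p)=(t_j,\beta_j,\gamma_j,p_j)$ and $r=r_n$.

**Step 1: Isolating one component.** Follow a path from component $j$ to component $K$ that attains the minima defining $\gamma_j$. Let each later component $i$ on this path be the function $u\mapsto u^{\beta_i\wedge1}$ of its input from the path. This function belongs to $\mathcal H_{t_i}^{\beta_i}$. Set the other later components to zero. It follows that $g(z_{I_j}(\cdot))^\gamma\in\mathcal G$ for every $g\in\mathcal H^\beta_t$.

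**Step 2: A partition.** Use the randomly shifted cubes of Section A.3. Call a cube $Q$ meeting $[0,1]^t$ *small* if $h_Q<r(x)$ for all $x\in Q\cap[0,1]^t$. The maximal small cubes form a finite disjoint cover $\mathcal P$ of $[0,1]^t$. Each $Q\in\mathcal P$ lies in $B(x,h_Q)$ for any of its points $x$, so (5) gives
$$nh_Q^p\mu(Q)<1. \tag{A.8}$$
The parent of $Q$ contains a point with radius at most $2h_Q$. By (A.1), $r(x)\le4h_Q$ on $Q$. Thus the cube of $\mathcal P$ containing $x$ has side $r(x)/2$ or $r(x)/4$, whatever the shift.

Let $\delta=1/(8t)$, and let $Q^\circ$ be the part of $Q$ with local coordinates in $[\delta,1-\delta]^t$. At a fixed level, $x$ lies outside this part of its cube with probability at most $2t\delta=1/4$. Only two levels are possible, so $x\in\bigcup_{Q\in\mathcal P}Q^\circ$ with probability at least $1/2$. By Fubini's theorem and Lemma 3.2(a), there is a shift for which
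$$\sum_{Q\in\mathcal P}h_Q^p\mu(Q^\circ)\ge\frac{4^{-p}}2\int r^p\,d\mu\ge c\,\Psi_p(\mu,n). \tag{A.9}$$

**Step 3: A hypercube.** Take a smooth $\chi:\mathbb R\to[0,1]$, supported in $(0,1)$ and equal to one on $[\delta,1-\delta]$, with $|\chi^{(k)}|\le Ct^k$ for $k\le s+1$. In the local coordinates of $Q$, put
$$G_Q=c\,\lambda_Q^\beta\prod_{l=1}^t\chi(y_l),\qquad\lambda_Q=h_Qt^{-3/2}.$$
Its derivatives of order $k\le s$ are bounded by $cC\lambda_Q^{\beta-k}$. Those of order $s$ are Lipschitz in the Euclidean norm with constant $cC\lambda_Q^{\beta-s-1}$, and hence $(\beta-s)$-Hölder with constant $2cC$. The supports are disjoint. So, for small enough $c\le1$, every sum $\sum_Q\omega_QG_Q$ with $\omega_Q\in\{0,1\}$ belongs to $\mathcal H^\beta_t$.

By Step 1, $\mathcal G$ contains all sums $\sum_Q\omega_QF_Q$, where $F_Q=G_Q(z_{I_j}(\cdot))^\gamma$. These functions satisfy
$$c\,t^{-3p/2}h_Q^p\mu(Q^\circ)\le\|F_Q\|^2_{L^2(\nu)}\le h_Q^p\mu(Q).$$
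Lemma B.1, (A.8) and (A.9) give $R_n(\mathcal G,\nu)\ge c\,t^{-3p/2}\Psi_p(\mu,n)$. Since $t\le d+K$ and $p\le2\beta_j$, taking the supremum over $j$ and $g_1,\dots,g_{j-1}$ proves the theorem. ∎

### A.6. Proofs of Theorems 4.3 and 4.4

For real $m\ge1$ we have $m^a\Phi(m)\le2\lfloor m\rfloor^a\Phi(\lfloor m\rfloor)$. Thus (8) follows from Theorems 4.1 and 4.2. For (7), take $a=1-1/(2\log n)$. Since $m\Phi(m)$ is nondecreasing,
$$(m/n)^a\Phi(m)\le(n/m)^{1-a}\Phi(n)\le e^{1/2}\Phi(n),\qquad 1\le m\le n,$$
and the same two theorems apply.

The lower bound in Theorem 4.4 is Theorem 4.2 with $K=1$. For the upper bound, fix a finite set $A$. Projecting it onto $[0,1]^d$ does not increase its distance from any point of the cube, so assume $A\subset[0,1]^d$.

Let $V$ be the space of piecewise polynomials of degree at most $s$ on the Voronoi cells of $A$, with ties broken in a fixed order. Its dimension is at most $(d+1)^s|A|$. By Taylor's theorem, the squared $L^2(\nu)$ distance from $f_0$ to $V$ is at most $B_0^2d^{2\beta}\int\operatorname{dist}(x,A)^{2\beta}d\nu$.

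Take an $L^2(\nu)$-orthonormal basis $(\varphi_k)$ of $V$, and estimate the $k$-th coefficient of $f_0$ by $n^{-1}\sum_iY_i\varphi_k(X_i)$. This estimate is unbiased, with variance at most $2/n$. The resulting estimator has risk at most
$$B_0^2d^{2\beta}\int\operatorname{dist}(x,A)^{2\beta}d\nu+2(d+1)^s|A|/n .$$
Take the infimum over $A$. ∎

### A.7. Proof of Theorem 4.5

Write $f_0=\frac12+B_0\sum\theta_{\ell,k}M_{\ell,k}$ with $\theta\in\Theta$, keeping only the splines that do not vanish identically on the cube. Let $R=R_n(\mathcal G,\nu)$. For $J=C\log2n$, the terms with $\|\ell\|_1>J$ have sum at most $1/n$ in absolute value.

Group the remaining terms by $\ell$ and by $k$ modulo $s+1$. There are $H\le C(\log2n)^d$ groups, and within a group the splines are nonzero on disjoint sets. Put $u_{\ell,k}=\theta_{\ell,k}^2\|M_{\ell,k}\|_{L^2(\nu)}^2$. By solidity, we may shrink each term of a group to squared norm $\min(u_{\ell,k},1/n)$ and apply Lemma B.1. Hence, in each group,
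$$\sum\min(u_{\ell,k},1/n)\le8R .$$
Retain the constant and the terms with $u_{\ell,k}>1/n$, and call the result $f_1$. Each group retains at most $8nR$ terms, and
$$\|f_0-f_1\|_{L^2(\nu)}\le1/n+B_0H\sqrt{8R}.$$

The function $f_1$ is $n^C$-Lipschitz on $\mathbb R^d$. If $U$ is uniform on $[0,n^{-C'}]^d$ with $C'$ large, then $|f_1(x+U)-f_1(x)|\le1/n$. For each $\ell$, the retained terms form a piecewise polynomial supported on at most $N=\lceil C(nR+1)\rceil$ boxes of the grid $\prod_i2^{-\ell_i}\mathbb Z$. Its coefficients in local coordinates are bounded by $C$.

A network evaluates this piecewise polynomial at $x+U$ as follows. It extracts $\ell_i+1$ binary digits of each $(x_i+U_i)/2$ by (B.1), which also yields the local coordinates. With $\delta$ a sufficiently small power of $1/n$, all digits for all $\ell$ are correct with probability at least $1-1/n$. It then tests whether the box is among those retained and finds its rank, by Lemma B.3(b). Finally, it reads the coefficients to $C\log2n$ bits and evaluates the polynomial by Lemma B.4.

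Sum over $\ell$, add $1/2$, clip, and fix a favorable $U$. By Lemma B.2, this gives a network of width $C\log2n$, depth at most $C\sqrt N(\log2n)^C$ and squared error at most $C(H^2R+1/n)$. Apply Lemma 3.1. ∎

### A.8. Proofs of Corollaries 5.1–5.3

*Corollary 5.1.* Put $a=2\beta/(2\beta+d^*)$, and note that $\Psi_{2\beta}(\nu,m)=\inf_N\{N/m+V_N\}$. By Theorems 4.1 and 4.4, conditions 2 and 3 are each equivalent to $\Psi_{2\beta}(\nu,m)=O(m^{-a})$.

Condition 1 implies this bound on taking $N=\lceil m^{1-a}\rceil$. Conversely, if $\Psi_{2\beta}(\nu,m)<C'm^{-a}$, then some $N'\le C'm^{1-a}$ has $V_{N'}\le C'm^{-a}$. Taking $m=(N/C')^{1/(1-a)}$ and using the monotonicity of $V_N$ gives condition 1. If $V_N\asymp N^{-2\beta/d^*}$, the infimum has exact order $m^{-a}$, which proves the last assertion.

*Corollary 5.2.* For (a), use the centers of a cover of radius $m^{-1/(2\beta+d^*)}$ in (4). This gives $\Psi_{2\beta}(\nu,m)\le C(A_0m^{-a}+\rho^{2\beta})$, with $a$ as above. Apply Theorem 4.1, noting that $(1-a)^{-1}\le2\beta+1$.

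For (b), every $x$ in the box satisfies
$$\prod_i\min(1,r/\lambda_i)\le\nu(B(x,r))\le\prod_i\min(1,2r/\lambda_i).$$
The equation $mr^{2\beta}\prod_i\min(1,r/\lambda_i)=1$ has the solution $r_*=\max_{1\le k\le d}(\lambda_1\cdots\lambda_k/m)^{1/(2\beta+k)}$. Thus $r_*/2\le r_m(x)\le2r_*$, and Lemma 3.2(a) gives $\Psi_{2\beta}(\nu,m)\asymp r_*^{2\beta}$. For $a=2\beta/(2\beta+1)$, the quantity $m^ar_*^{2\beta}$ is nondecreasing in $m$. Apply Theorems 4.1 and 4.4.

*Corollary 5.3.* For $r\le1$, the cube $[0,1]^t$ is covered by at most $r^{-t}$ balls of radius $r$. So $\Psi_p(\mu,m)\le2m^{-p/(p+t)}$ for every $\mu$. If all $\beta_j\ge1$, then $p_j=2\beta_j$ and each map $x\mapsto z_{I_j}(x)$ is $Cd^C$-Lipschitz. The $j$-th term of (6) is then also at most
$$Cd^C\Psi_{2\beta_j}(\nu,m)\le Cd^CA_0m^{-2\beta_j/(2\beta_j+d^*)}.$$
In either case, apply Theorem 4.1 with $a$ equal to the smallest of the $K$ exponents in the claimed bound. ∎

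## Appendix B. Supporting lemmas

**Lemma B.1 (Assouad's bound).** *Let $F_1,\dots,F_N$ be nonzero on disjoint sets, with $n\|F_i\|_{L^2(\nu)}^2\le1$. If $f_*+\sum_i\omega_iF_i\in\mathcal G$ for all $\omega\in\{0,1\}^N$, then $R_n(\mathcal G,\nu)\ge\frac18\sum_i\|F_i\|^2_{L^2(\nu)}$.*

*Proof.* Two sample distributions that differ only in $\omega_i$ have Kullback–Leibler divergence at most $1/2$. Their total variation distance is therefore at most $1/2$. On the set $\{F_i\ne0\}$, the two corresponding squared errors of any estimate sum to at least $\|F_i\|^2_{L^2(\nu)}/2$. The average of the two risks on this set is thus at least $\|F_i\|^2_{L^2(\nu)}/8$. Average over $\omega$ and sum over $i$. ∎

We describe networks as sequences of operations on real registers. A register $u$ is carried through a layer as $\sigma(u)-\sigma(-u)$. The *cost* of a network is $\sum_l(1+\log_2A_l)$, where $A_l\ge1$ is the smallest power of two bounding the parameters of its $l$-th affine map.

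Two elementary operations are
$$1\{y\ge\tfrac12\}=\sigma\Big(\frac{y-1/2}{\delta}+1\Big)-\sigma\Big(\frac{y-1/2}\delta\Big),\qquad y\notin(\tfrac12-\delta,\tfrac12), \tag{B.1}$$
$$\xi u'+(1-\xi)u=\sigma(u'-A(1-\xi))+\sigma(u-A\xi),\qquad\xi\in\{0,1\},\ u,u'\in[0,A]. \tag{B.2}$$
For $\delta\le1\le A$, their costs are $O(\log(2/\delta))$ and $O(\log2A)$.

**Lemma B.2 (Rescaling).** *A network of width at least two and cost $T$, with nonnegative output, equals a network of the same width and depth $O(T)$ with parameters in $[-1,1]$.*

*Proof.* Divide the weights of the $l$-th map by $A_l$ and its biases by $A_1\cdots A_l$. By homogeneity of $\sigma$, the output is divided by $\prod_lA_l$. Restore it with $\sum_l\log_2A_l$ layers of the form $(u,u)\mapsto(u+u,u+u)$. ∎

**Lemma B.3 (Tables).** *(a) For any bits $b_0,\dots,b_{N-1}$, the map $i\mapsto\sum_{j<i}b_j$ on $\{0,\dots,N\}$ is computed exactly with width $O(1)$ and cost $O(\sqrt N)$. So is the map $i\mapsto b_i$.*

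*(b) Let $S\subset\{0,\dots,N-1\}\times\{0,1\}^t$ with $|S|\le N$. A network of width $O(t)$ and cost $O(t\sqrt N)$ decides whether $(i,e)\in S$. It also returns an integer in $[0,N]$, which for members of $S$ is their lexicographic rank, counted from zero.*

*Proof.* (a) Let $\ell=\lceil\sqrt{N+1}\rceil$, pad the string with zeros to length $\ell^2$, and write $i=q\ell+u$ with $0\le q,u<\ell$. Put
$$w_q=\sum_{j<\ell}b_{q\ell+j}4^{-j},\qquad c_q=\sum_{j<q\ell}b_j .$$
Store $\ell$ in a register, and initialize three other registers to $(0,w_0,0)$. For $j=1,\dots,\ell-1$, subtract the stored $\ell$ from a running copy of $i$ and compute
$$1\{i\ge j\ell\}=\sigma(i-j\ell+1)-\sigma(i-j\ell).$$
Add this indicator times $(1,\,w_j-w_{j-1},\,(c_j-c_{j-1})/\ell)$ to the three registers. They end with the values $(q,w_q,c_q/\ell)$. One more affine map gives $u=i-q\ell$, $w=w_q$ and $c=c_q$.

Now repeat the following $\ell$ times:
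$$\xi\leftarrow\sigma(2w-1)-\sigma(2w-2),\quad c\leftarrow c+\min\{\xi,\sigma(u)\},\quad w\leftarrow4(w-\xi),\quad u\leftarrow u-1 .$$
We have $w\in[0,1/3]$ when the leading bit is zero and $w\in[1,4/3]$ when it is one, so $\xi$ equals that bit. The final value of $c$ is $\sum_{j<i}b_j$. Only $O(1)$ layers have parameters of size $\ell$, and all other parameters are bounded by an absolute constant. A single bit is the difference of two such sums.

(b) Let $S^0=\{0,\dots,N-1\}$. For $j\ge1$, let $S^j$ be the set of prefixes $(i,e_1,\dots,e_j)$ of members of $S$. Form a bit string of length $2N+2$ whose position $2\rho+e$ equals one exactly when the member of $S^{j-1}$ of rank $\rho$, extended by $e$, belongs to $S^j$.

Suppose the current prefix has rank $\rho$ in $S^{j-1}$. The bit at position $2\rho+e_j$ decides whether the next prefix belongs to $S^j$, and the number of ones before that position is its rank. Apply (a) for $j=1,\dots,t$, starting from $\rho=i$, and keep the minimum of the membership bits. The computed ranks remain integers in $[0,N]$ even after a membership test fails, so every call to (a) is valid. ∎

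**Lemma B.4 (Yarotsky, 2017; Elbrächter et al., 2021).** *For $0<\varepsilon<1/2$, there is a ReLU network of width $O(1)$ and depth $O(\log(1/\varepsilon))$, with parameters bounded by an absolute constant, that approximates $(u,v)\mapsto uv$ on $[-1,1]^2$ within $\varepsilon$.*

Longer products are obtained by iterating this network and clipping each intermediate result to $[-1,1]$. The errors then add.
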